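\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\gt}{\mathfrak}
\newcommand{\ff}{\mathbb F}
\newcommand{\DD}{\mathbb D}
\newcommand{\cE}{\mathcal E}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\im}{\operatorname{Im}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title{Good index behaviour of $\theta$-representations of rank zero in type A}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A linear action has good index behaviour (GIB) if, at every point, the generic orbits of the stabiliser on the normal space have the same codimension as the generic orbits of the action itself. De Graaf and Yakimova found all inner finite order automorphisms $\theta$ of $\gt{gl}_N$ whose $\theta$-representation has positive rank and GIB. We remove the assumption on the rank. In rank zero, GIB holds if and only if the multiplicities of the eigenvalues avoid an explicit list of strings of lengths $5$, $6$ and $7$. In particular, it always holds in orders $4$ and $5$, as de Graaf and Yakimova conjectured.
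\end{abstract}
\maketitle

\section{Introduction}

Let $Q$ be an algebraic group over an algebraically closed field $\ff$ of characteristic zero, $\gt q$ its Lie algebra, and $V$ a $Q$-module. For $v\in V$, the stabiliser $Q_v$ acts on $V/\gt q{\cdot}v$. By an inequality of Vinberg, the generic orbits of this action have codimension at least that of the generic $Q$-orbits in $V$. The pair $(Q,V)$ has {\it good index behaviour} (GIB) if equality holds for all $v$, see \cite{py}.

An inner automorphism $\theta$ of order $m$ of $\gt g=\gt{gl}_N$ is given by a $\mathbb Z/m\mathbb Z$-grading $\ff^N=\bigoplus\mathbb V_i$. The associated $\theta$-representation is the action of $G_0=\prod\GL(\mathbb V_i)$ on $\gt g_1=\bigoplus\Hom(\mathbb V_i,\mathbb V_{i+1})$. It depends only on $\hat r=(r_0,\dots,r_{m-1})$, where $r_i=\dim\mathbb V_i$, and its rank is $\min r_i$ (\cite{vinberg}).

Panyushev and Yakimova (\cite{py}) decided which involutions of $\gt{gl}_N$ have GIB. De Graaf and Yakimova (\cite{gy}) did this for all inner automorphisms of positive rank, and also for positive rank automorphisms of the exceptional Lie algebras. In rank zero they treated order $3$ and some vectors $\hat r$ with entries equal to $1$. They conjectured that GIB always holds in orders $4$ and $5$ (\cite[Conjecture~4.20]{gy}) and left the classification open.

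In this paper we classify the automorphisms of rank zero with GIB. Let $d=(d_1,\dots,d_n)$ be a string of positive integers with $d_2,\dots,d_{n-1}\ge2$. Call it {\it forbidden} in the following cases:
\begin{itemize}
\item $n=7$;
\item $n=5$ and $\max(d_1,d_5)<\min(d_2,d_3,d_4)$;
\item $n=6$, and either $d$ or the reversed string satisfies one of the conditions
\begin{itemize}
\item[(a)] $d_1<\min(d_2,d_3,d_4)$;
\item[(b)] $\max(d_2,d_5)<\min(d_3,d_4)$;
\item[(c)] $k:=d_2-d_1$ and $l:=d_3-d_2$ are positive, and one of the following holds:
\begin{itemize}
\item[(c1)] $k+3\le\min(d_4,d_5)$;
\item[(c2)] $d_5=k+2$ and $k+3\le d_4\le 2d_5+l-3$;
\item[(c3)] $k+4\le d_4\le k+2d_5-4$.
\end{itemize}
\end{itemize}
\end{itemize}
Our main result, Theorem~\ref{main}, says that {\it an inner automorphism of rank zero has GIB if and only if no string of cyclically consecutive entries of $\hat r$ is forbidden.} Together with \cite{py,gy}, this settles the GIB problem for all inner finite order automorphisms of $\gt{gl}_N$. It proves the conjecture just mentioned. It also shows that the propagation property stated in \cite[Proposition~4.19]{gy} is false, see Remark~\ref{prop-false}.

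The proof uses no computer. We interpret the normal spaces through representations of a linear quiver over $\ff[t]/(t^2)$, cut the quiver at a vertex, and study the resulting configurations of submodules. The finiteness criteria of Kleiner (\cite{kl}), Zavadskij and Kirichenko (\cite{zk}), and Magyar, Weyman and Zelevinsky (\cite{mwz}) are the main external tools.

Quiver representations by free modules over truncated polynomial rings were studied in \cite{hlv}, where the cases of finite type are classified. In view of Lemma~\ref{jets}, our result for $n\le4$, and hence the conjecture, can also be deduced from \cite[Theorem~6.2]{hlv}. The main work here concerns $n=5,6$, where finiteness fails. Our simplest bad orbit comes from \cite[Example~4.12]{gy}; the same multisegment occurs in Leclerc's example \cite{lec}. The action of the stabiliser on the {\it conormal} space is a different problem; see \cite{lapid} for recent work on it.

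We do not treat outer automorphisms, the other classical types, or rank zero in the exceptional types.

\section{Some remarks on GIB for linear quivers}

Let $d=(d_1,\dots,d_n)$ be any string of positive integers and $\dim V_i=d_i$. Set $H=\prod\GL(V_i)$ and $\cE=\bigoplus_{i<n}\Hom(V_i,V_{i+1})$. A point $e=(e_i)\in\cE$ is a representation of the quiver $1\to\dots\to n$. It is a direct sum of interval modules $[i,j]$, and we write $[i]$ for the simple module $[i,i]$. Since $H$ has finitely many orbits in $\cE$, GIB means that $H_e$ has a dense orbit in $\cE/\gt h{\cdot}e$ for each $e$. We call $e$ {\it good} if it has this property, and $d$ {\it good} if all $e$ are good.

If $\hat r$ has a zero entry, then $(G_0,\gt g_1)$ is the product of the pairs $(H,\cE)$ attached to the maximal strings of cyclically consecutive non-zero entries. Hence $\theta$ has GIB if and only if all these strings are good.

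Set $\DD=\ff[t]/(t^2)$ and $L_i=V_i\otimes\DD$. Let $Z_e$ be the set of tuples $f=(f_i\colon L_i\to L_{i+1})$ whose reduction modulo $t$ lies in $H{\cdot}e$. It is an irreducible variety on which $H(\DD)=\prod\GL(L_i)$ acts.

\begin{lm}\label{jets}
The point $e$ is good if and only if $H(\DD)$ has a dense orbit in $Z_e$.
\end{lm}
\begin{proof}
Each orbit meets the fibre $e+t\cE$, whose stabiliser is $H_e\ltimes(1+t\gt h)$. The element $1+tx$ sends $e+tw$ to $e+t(w+x{\cdot}e)$.
\end{proof}

From now on, {\it generic $f$} means $f=e+tw$, with $e$ fixed and $w$ in a sufficiently small non-empty open subset of $\cE$.

For $1\le j\le n$, put $f^-=(f_1,\dots,f_{j-1})$ and $f^+=(f_j,\dots,f_{n-1})$. A family of submodules of $L_j$ {\it controls} $f^-$ if each endomorphism of $L_j$ preserving its members extends to an endomorphism of $f^-$. Such automorphisms then extend to automorphisms, because a surjection of finite-dimensional algebras is surjective on units. The same definition applies to $f^+$. Transposing the maps and taking annihilators interchanges the two notions.

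\begin{lm}\label{lift}
Let $L$ be a free module over $\ff$ or $\DD$ with a basis $(v_i)$, let $\Lambda\subset\End L$ be a subalgebra containing the diagonal matrices, and let $\pi\colon L\to L'$ be a homomorphism. If $\varphi\in\End L'$ preserves all $\pi(\Lambda v_i)$, then $\varphi\pi=\pi\psi$ for some $\psi\in\Lambda$.
\end{lm}
\begin{proof}
Choose $\lambda_i\in\Lambda$ with $\pi(\lambda_iv_i)=\varphi\pi(v_i)$. Take $\psi=\sum\lambda_ip_i$, where $p_i$ is the coordinate projection onto the span of $v_i$.
\end{proof}

Suppose that $(d_1,\dots,d_j)$ and $(d_j,\dots,d_n)$ are good. Then $f^-$ and $f^+$ lie in dense orbits for generic $f$. In this situation we choose a controlling family at one point of each orbit and transport it by the group.

\begin{lm}\label{glue}
In this situation, let $\mathcal Q$ control $f^-$ and $\mathcal R$ control $f^+$. If, for generic $f$, the configurations $(L_j;\mathcal Q,\mathcal R)$ fall into finitely many isomorphism classes, then $e$ is good.
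\end{lm}
\begin{proof}
Let $f$ and $\tilde f$ have isomorphic configurations. After acting by $\GL(L_j)$, we may assume that the configurations are equal. There is an isomorphism $f^-\to\tilde f^-$ whose component on $L_j$ preserves $\mathcal Q$. Composing it with an automorphism of $f^-$, we make this component the identity. The same applies to $f^+$, so $f\cong\tilde f$. Thus finitely many orbits cover a dense subset of $Z_e$.
\end{proof}

\begin{lm}\label{red}
{\sf(i)} If $d$ is good, then so are its reverse and its consecutive substrings.

{\sf(ii)} If $d_j=1$ and both $(d_1,\dots,d_j)$ and $(d_j,\dots,d_n)$ are good, then $d$ is good.

{\sf(iii)} If $d+(1,\dots,1)$ is good, then $d$ is good.
\end{lm}
\begin{proof}
(i) Transposition reverses $d$. Restriction to a substring gives an equivariant surjection $Z_e\to Z_{e'}$, and every $e'$ arises in this way.

(ii) Apply Lemma~\ref{glue} with empty families.

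(iii) We have $\gt h_e=\End(e)$ and $\cE/\gt h{\cdot}e=\Ext^1(e,e)$. The module $[1,n]$ is projective and injective. Therefore adding it to $e$ changes neither $\Ext^1(e,e)$ nor the Lie algebra of operators acting on this space.
\end{proof}

\section{Basic facts concerning configurations}\label{sec-conf}

A representation of a finite poset is a vector space with a family of subspaces satisfying the prescribed inclusions. The {\it critical} posets are the disjoint unions of chains $(1,1,1,1)$, $(2,2,2)$, $(1,3,3)$, $(1,2,5)$, and the disjoint union $(\mathsf N,4)$ of $\mathsf N=\{p<q>r<s\}$ and a chain of four elements. We use the following results.

\smallskip\noindent
{\bf(K)} (\cite{kl}) A finite poset without critical subsets has finitely many representations in each dimension, up to isomorphism.

\smallskip\noindent
{\bf(ZK)} (\cite{zk}, see also \cite[Chapter~13]{simson}) Let $(m_{ij})$ be an integer matrix with $m_{ii}=0$, $m_{ij}+m_{jk}\ge m_{ik}$, and $m_{ij}+m_{ji}>0$ for $i\ne j$. Consider systems $(M_i)$ of full $\ff[[t]]$-lattices in an $\ff((t))$-space with $t^{m_{ij}}M_j\subset M_i$, that is, lattices over the corresponding tiled order. Order the symbols $M_i^p=t^{-p}M_i$, $p\in\mathbb Z$, by the inclusions that these relations imply. If this poset has no critical subsets, then there are finitely many systems of each rank, up to isomorphism.

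\smallskip\noindent
{\bf(MWZ)} (\cite[Theorem~2.2]{mwz}) The general linear group has finitely many orbits on triples of flags of given dimensions in each of the following cases: two of the flags have one member each; one flag is a single hyperplane; one flag has one member and another consists of a line and one more subspace.

\smallskip
All our posets have the following form.

\begin{lm}\label{crit}
Let a poset be the disjoint union, as a set, of a chain $\mathcal C$ and a subset $\mathcal P$. Let $\Gamma$ be the incomparability graph of $\mathcal P$, and suppose that it contains no triangle and no complete bipartite graph $K_{2,4}$. Then each critical subset consists either of three chains, one in $\mathcal C$ and two in $\mathcal P$, or of a four-element chain in $\mathcal C$ and a path with three edges in $\Gamma$.
\end{lm}
\begin{proof}
There are no antichains with four elements, and each antichain with three elements has exactly one element in $\mathcal C$. In a critical subset, the elements of $\mathcal C$ lie in one connected component. If this component is a chain, it lies entirely in $\mathcal C$ and we get the assertion; note that the incomparability graph of $\mathsf N$ is a path with three edges. If the component is $\mathsf N$, then each of these edges has one end in $\mathcal C$. The other two elements of $\mathsf N$ and the four-element chain then give a $K_{2,4}$ in $\Gamma$.
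\end{proof}

For a submodule $Q\subset L=V\otimes\DD$, let $Q^\circ\subset V$ be its reduction modulo $t$, and let $Q^+=\{v\in V\mid tv\in Q\}$. Then $Q^\circ\subset Q^+$. Call $Q$ {\it large} if $Q^+=V$, that is, if $Q=Q^\circ+tL$. For any chain of submodules $Q_s$ there is $X\in\End V$ such that
\begin{equation}\label{chain}
Q_s=(1+tX)(Q_s^\circ+tQ_s^+)\quad\text{for all }s.
\end{equation}
Indeed, it suffices to lift a basis adapted to the flag $(Q_s^\circ)$. Two flags always have a common adapted basis, so $L$ has a basis $(v_i)$ in which each $Q_s$ is spanned by vectors $t^{q_s(i)}v_i$ with $q_s(i)\in\{0,1,2\}$.

A {\it short pair} is a pair of submodules $R_1\subset R_2$ with $tR_2\subset R_1$. Its annihilators form a short pair in the dual module. It defines a flag
\begin{equation}\label{Kflag}
K_0=R_1^\circ\ \subset\ K_1=R_2^\circ\ \subset\ K_2=R_1^+\ \subset\ K_3=R_2^+.
\end{equation}

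\begin{prop}\label{finite}
The group $\GL(L)$ has finitely many orbits on configurations that consist of a short pair and a chain of one of the following kinds:

{\sf(I)} $Q_1\subset Q_2\subset Q_3\subset Q_4$ with $tQ_3\subset Q_1$ and $tQ_4\subset Q_2$;

{\sf(II)} $Q_1\subset\dots\subset Q_5$ with $tQ_5\subset Q_1$ and $Q_5$ large.
\end{prop}
\begin{proof}
Replace $L$ by $V\otimes\ff[[t]]$ and the submodules by their preimages, which lie between $t^2L$ and $L$. We apply (ZK) to $L$, the $Q_i$ and the $R_j$. The symbols $R_j^p$ form a chain $\mathcal C$. The only elements of $\mathcal C$ incomparable with $L^p$ are $R_1^{p+1}$ and $R_2^{p+1}$. On the remaining symbols, $\Gamma$ joins $L^p$ with $Q_1^{p+1},\dots,Q_4^{p+1}$ and, in case (I), $Q_4^p$ with $Q_1^{p+1}$. There are no other edges.

Thus $\Gamma$ is a forest with degrees at most $4$. Every connected subgraph with at least two edges contains some $L^p$, so at most two elements of $\mathcal C$ are incomparable with all its vertices. By Lemma~\ref{crit}, there are no critical subsets.
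\end{proof}

If all modules but one are large, then the problem can be stated in terms of subspaces.

\begin{lm}\label{second}
Consider a configuration that consists of a submodule $Q_1$, some large submodules $Q_x\supset Q_1$, and a short pair with the flag \eqref{Kflag}. Set $A_x=Q_x^\circ$ and $B=Q_1^+$. One can attach to it subspaces $B_0\subset B_1$, with
\[
B+K_2\subset B_0,\qquad B+K_3\subset B_1,
\]
so that the isomorphism class of $(V;A_x,B,B_0,B_1,K_j)$ determines that of the configuration. Moreover, $B_i=B+K_{i+2}$ if $A_1\cap K_i=0$.
\end{lm}
\begin{proof}
The group $1+t\End V$ fixes the large submodules. By \eqref{chain}, we may therefore assume that $R_1=K_0+tK_2$ and $R_2=K_1+tK_3$. Write $Q_1=(1+tX)(A_1+tB)$ and set $B_i=B+K_{i+2}+X(A_1\cap K_i)$ for $i=0,1$.

Suppose that $X'$ gives the same subspaces. Choose a basis of $V$ adapted to $A_1$ and to the flag $(K_j)$. Let $C_0=A_1\cap K_0$, and let $C_1$ be its coordinate complement in $A_1\cap K_1$. Both $X$ and $X'$ map $C_0$ onto $B_0/(B+K_2)$ and $C_1$ onto $B_1/(B_0+K_3)$. Hence there is an automorphism $g$ of $C_0\oplus C_1$, preserving $C_0$, such that $Xg\equiv X'$ modulo $B+K_2$ on $C_0$ and modulo $B+K_3$ on $C_1$.

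Extend $g$ by the identity on the other basis vectors. It preserves the $K_j$ and all subspaces containing $A_1$, and $g^{-1}$ replaces $X$ by $Xg$ modulo $B$. On $A_1$, the difference $X'-Xg$ agrees modulo $B$ with some $x\in\End V$ such that $xK_0\subset K_2$ and $xK_1\subset K_3$. The element $1+tx$ fixes $R_1,R_2$ and removes this difference.
\end{proof}

Finally, we need a test for the absence of a dense orbit. The {\it type} of a flag is the list of dimensions of its successive quotients. Let $\delta$ be one of the following types of triples of flags:
\[
\big((1,1,1),(1,1,1),(1,1,1)\big),\qquad \big((1,1,1,1),(2,2),(1,1,1,1)\big).
\]
Write $\langle i,j,h\rangle$ for the type of a triple in a one-dimensional space whose non-zero quotients are in positions $i,j,h$. Call it {\it balanced} if $i+j+h=6$ in the first case, and if $i+2j+h=8$ in the second.

\begin{lm}\label{tame}
The general linear group has no dense orbit on triples of flags whose type is the sum of $\delta$ and some balanced types.
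\end{lm}
\begin{proof}
These triples are the representations with injective maps of a star-shaped quiver of type $\widetilde E_6$ or $\widetilde E_7$, and $\delta$ is its minimal imaginary root. The balanced types give indecomposable representations of defect zero. Let $Y$ be their direct sum. A generic representation $X$ of dimension $\delta$ lies in a homogeneous tube different from those of the summands of $Y$. Hence $\Ext^1(X,Y)=\Ext^1(Y,X)=0$, see \cite{dr}. By Kac's criterion for generic decompositions (\cite{kac}), a generic representation of dimension $\dim X+\dim Y$ then has a generic representation of dimension $\delta$ as a direct summand. As there is no dense orbit in dimension $\delta$, the Krull--Schmidt theorem completes the proof.
\end{proof}

\section{Submodules attached to a generic deformation}\label{sec-sub}

Let $f$ be generic. A subspace $U$ depending on $f$ is {\it generic between} $U'$ and $U''$ if, with the data constructed earlier held fixed, it runs through a dense subset of a Grassmannian of $U''/U'$. If $U''$ is the ambient space, we say {\it generic over} $U'$. The same terms apply to flags. For a subspace $C$ that is fixed while $U$ varies, we then have
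\begin{equation}\label{dich}
U+C\supset U''\qquad\text{or}\qquad U\cap C=U'\cap C.
\end{equation}
If a chain of submodules $Q\subset L_i$ depends only on $f_1,\dots,f_{i-1}$, then \eqref{chain} gives
\begin{equation}\label{image}
f_i(Q)^\circ=e_iQ^\circ,\qquad f_i(Q)^+=e_iQ^++w'_i(Q^\circ\cap\ker e_i),
\end{equation}
where $w'_i=w_i+e_iX$ is a generic linear map.

\subsection{The second and third vertices}
By Lemma~\ref{lift}, the submodule $P=\im f_1$ controls $f_1$. The subspace $Y=P^+$ is generic over $\im e_1$ and has dimension $\min(d_1,d_2)$. Under the algebra preserving $P$, a vector of an adapted basis generates $P$, $Y+tL_2$, or $L_2$. By Lemma~\ref{lift} again, $(f_1,f_2)$ is controlled by
\[
S_1=f_2(P)\ \subset\ S_2=f_2(Y+tL_2)\ \subset\ S_3=f_2(L_2).
\]
Here $tS_2\subset S_1$ and $tS_3\subset S_2$. So the vectors of an adapted basis of $L_3$ have eight possible {\it sorts}, according to their exponents in $S_1,S_2,S_3$:
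\[
\begin{array}{c|cccccccc}
\text{sort}&1&2&3&4&5&6&7&8\\ \hline
q_1&0&1&1&2&1&2&2&2\\
q_2&0&0&1&1&1&1&2&2\\
q_3&0&0&0&0&1&1&1&2
\end{array}
\]
For $x\ne5$, let $U_x\subset V_3$ be spanned by the reductions of the vectors of sorts $1,\dots,x$. Let $U_5$ be spanned by those of sorts $1,2,3,5$. Then $U_3=U_4\cap U_5$, $U_8=V_3$, and \eqref{image} gives
\begin{align*}
U_1&=S_1^\circ=\im e_2e_1,& U_5&=S_1^+=U_2+w_2'(\im e_1\cap\ker e_2),\\
U_2&=S_2^\circ=e_2Y,& U_6&=S_2^+=U_4+w_2'(Y\cap\ker e_2),\\
U_4&=S_3^\circ=\im e_2,& U_7&=S_3^+=U_4+w_2'(\ker e_2).
\end{align*}
In particular, $U_2$ is generic between $U_1$ and $U_4$, and $\dim U_7=\min(d_2,d_3)$. There are two cases.
\begin{itemize}
\item[$(\alpha)$] $U_2=U_4$. Sorts $3$ and $4$ do not occur, and $U_5\subset U_6\subset U_7$ is a generic flag over $U_4$. Set $z=6$.
\item[$(\beta)$] $U_2\ne U_4$. Then $Y+\ker e_2\ne V_2$. Hence $d_1<d_2$ and, by \eqref{dich}, $Y\cap\ker e_2=\im e_1\cap\ker e_2$. So $U_6=U_4+U_5$ and sort $6$ does not occur. Set $z=5$.
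\end{itemize}
In both cases $U_z=e_2Y+w_2'(Y\cap\ker e_2)$. Therefore
\begin{equation}\label{Uz}
U_z\text{ is generic over }U_2,\qquad \dim U_z=\min(d_1,d_2,d_3).
\end{equation}

\begin{lm}\label{short}
If $d_1\ge\min(d_2,d_3)$, then $(f_1,f_2)$ is controlled by a short pair. In case $(\alpha)$ one can take $(S_1,S_2)$.
\end{lm}
\begin{proof}
In case $(\alpha)$, $U_6=U_7$ by \eqref{Uz}, and hence $S_2=S_3$. In case $(\beta)$, we have $d_1\ge d_3$ and $U_5=V_3$, so all $S_i$ are large. An endomorphism preserving the short pair $(U_1+tU_4,\,U_2+tL_3)$ preserves $U_1,U_2,U_4$ modulo $t$. Hence it preserves all $S_i$.
\end{proof}

\subsection{The fourth vertex}
Let $\Lambda$ be the algebra preserving $S_1,S_2,S_3$. Its entries from sort $x$ to sort $y$ are the multiples of $t^p$, where $p$ is the maximum of $0$ and the numbers $q_i(y)-q_i(x)$. The table shows that a basis vector of sort $x$ generates the $\Lambda$-module $P_x$, where
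\[
P_1=S_1,\quad P_2=S_2,\quad P_3=\{v\in S_3\mid tv\in S_1\},\quad P_4=S_3,\quad P_x=U_x+tL_3\ \ (x\ge5).
\]
We have $P_x^\circ=U_x$, $P_1^+=U_5$ and $P_2^+=U_6$. Set $Q_x=f_3(P_x)$. By Lemma~\ref{lift}, the $Q_x$ with $x$ running over the sorts that occur control $(f_1,f_2,f_3)$. Moreover,
\begin{equation}\label{incl}
Q_x\subset Q_y\ \text{ for } x<y,\ (x,y)\ne(4,5);\qquad tQ_5\subset Q_1,\qquad tQ_6\subset Q_2.
\end{equation}
In $W=V_4$ put $A_x=Q_x^\circ=e_3U_x$ and $B=Q_1^+$. By \eqref{image}, $B$ is generic over $A_5$. In case $(\alpha)$, the flag $A_5\subset A_6\subset A_7$ is generic between $A_2=\im e_3e_2$ and $A_8=\im e_3$.

We now turn to the maps to the right of the fourth vertex. If $n=5$, then $f_4$ is controlled by the short pair $R_1=R_2=\ker f_4$, for which $K_0=K_1$ and $K_2=K_3$.

Let $n=6$ and $d_6\ge\min(d_4,d_5)$. Applying Lemma~\ref{short} to the transposed maps, we obtain a short pair that controls $(f_4,f_5)$. Suppose that the transposed maps are in case $(\alpha)$, which is automatic if $d_6\ge d_5$. Then $K_0,K_1,K_2,K_3$ are the annihilators of their subspaces $U_7,U_5,U_4,U_1$. Thus $K_2=\ker e_4$, $K_3=\ker e_5e_4$, and
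\begin{equation}\label{Kgen}
K_0\subset K_1\text{ is a generic flag in }K_2,\qquad \operatorname{codim}K_0=c:=\min(d_4,d_5).
\end{equation}
The $K_j$ depend only on $w_4,w_5$, so they vary independently of the $A_x$ and $B$.

\section{Strings without GIB}

If $e_{j-1}\cdots e_i=0$, then $f_{j-1}\cdots f_i=tu_{ij}$ for a linear map $u_{ij}\colon V_i\to V_j$, which depends equivariantly on $f\in Z_e$. We use these maps to construct invariant rational functions on $Z_e$. Below, ``plus simples'' means that simple summands are added at the indicated vertices to reach the dimension vector $d$.

\begin{prop}\label{bad1}
Forbidden strings of lengths $5$ and $7$ are not good. Neither are forbidden strings of length $6$ satisfying {\rm(a)} or {\rm(b)}.
\end{prop}
\begin{proof}
We use Lemma~\ref{red}(i),(iii) freely.

For $n=5$, we may assume that $d_5=1$ and $d_1=p\ge1$. Take $j=3$ and
\[
e=p[1,2]\oplus[2,4]\oplus[3]\oplus(p-1)[3,4]\oplus[4,5]\quad\text{plus simples at }2,3,4.
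\]
For $n=7$, take $p=1$, $j=4$ and
\[
e=[1,3]\oplus[3,5]\oplus[4]\oplus[5,7]\quad\text{plus simples at }1,\dots,7.
\]
Suppose that (a) holds. If $d_5<d_1$, then $(d_1,\dots,d_5)$ is forbidden, and it suffices to treat that string. If $d_6<d_1\le d_5$, then the reversed string satisfies (a) and begins with its smallest entry. So we may assume that $d_1$ is the smallest entry, and then that $d_1=1$. Take $p=1$, $j=3$ and
\[
e=[1,2]\oplus[2,4]\oplus[3]\oplus[4,6]\quad\text{plus simples at }2,\dots,6.
\]

In these three cases, $S=\im e_{j-1}$ and $S'=\ker e_j$ are non-zero, $S\cap S'=0$, and $S\oplus S'$ has codimension $p-1$ in $V_j$. Varying $w_{j-1}$, we see that $\im u_{1j}$ is a generic subspace of dimension $p$. Varying $w_j$, we see that $u_{jn}$ is an independent generic map to the line $\im e_{n-1}$. The subspace $\im u_{1j}$ meets $S\oplus S'$ in a line, spanned by $x+x'$ with $x\in S$, $x'\in S'$. The ratio $u_{jn}(x):u_{jn}(x')$ is a non-constant invariant. By Lemma~\ref{jets}, $e$ is not good.

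Suppose that (b) holds. We may assume that (a) fails for $d$ and for its reverse, and that $d_2\le d_5$. Then $d_1,d_6\ge d_2$, so we may also assume that $d_2=2$. Take
\[
e=[1,4]\oplus[2,3]\oplus[3,6]\oplus[4,5]\oplus(d_5-2)[3,5]\quad\text{plus simples at }1,3,4,6.
\]
Here $e_2$ is injective and $e_4$ is surjective, so $u=u_{25}$ is a generic map. The plane $V_2$ contains the distinct lines $\im e_1$ and $\ker e_3e_2$. It also contains the preimages under $u$ of the distinct hyperplanes $\ker e_5$ and $\im e_4e_3$. The cross-ratio of these four lines is a non-constant invariant.
\end{proof}

\begin{prop}\label{bad2}
Forbidden strings of length $6$ satisfying {\rm(c)} are not good.
\end{prop}
\begin{proof}
We may assume that (a) fails for $d$ and for its reverse. Then $d_1\ge d_4$ and $d_6\ge c=\min(d_4,d_5)$. Choose positive integers $a,b,l'$ and integers $c_i$ with
\[
l'\le l,\qquad h:=a+k+l'\le d_4,\qquad a+b\le d_4,\qquad c\ge c_1\ge c_2\ge c_3\ge0.
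\]
Define $e$ on the vertices $1,\dots,4$ by
\[
b[1,3]\oplus(d_1-a-b)[2,3]\oplus(d_1-b)[1]\oplus(a+k)[2]\oplus h[3,4]\oplus(l-l')[3]\oplus(d_4-h)[4],
\]
and on the vertices $4,5,6$ by
\[
c_3[4,6]\oplus(c_2-c_3)[4,5]\oplus(c_1-c_2)[5,6]\quad\text{plus simples at }4,5,6.
\]
Glue the two parts so that $\im e_3$ is in general position with respect to $\ker e_4\subset\ker e_5e_4$.

Both $(f_1,f_2)$ and the transpose of $(f_4,f_5)$ are in case $(\alpha)$. The formulas of Section~\ref{sec-sub} show that $A_5=0$, that $A_6,A_7,A_8,B$ have dimensions $a,a+k,h,b$, and that $K_0,K_1,K_2,K_3$ have codimensions $c,c_1,c_2,c_3$. As $f$ runs through $Z_e$, the flags $(A_6,A_7,A_8)$, $(B)$ and $(K_j)$ fill a dense subset of the product of their flag varieties. It suffices to show that $\GL(W)$ has no dense orbit on this product.

Denote images in $\overline W=W/K_0$ by a bar. Set $D_i=\overline{A_i\cap B}$ for $i\le8$ and $D_9=\overline B$. In each case below we obtain a generic triple of flags in $\overline W$ to which Lemma~\ref{tame} applies. The $c_i$ are chosen to give the third flag the stated type.

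Suppose that (c1) holds. Take $a=c-k-2$, $l'=1$, $b=2$. The flags $(\overline A_6,\overline A_7,\overline A_8)$, $(\overline B)$, $(\overline K_1,\overline K_2,\overline K_3)$ are generic of type
\[
\big((a,k,1,1),\,(2,c-2),\,(1,k,a,1)\big)=\delta+(a-1)\langle1,2,3\rangle+(k-1)\langle2,2,2\rangle.
\]
In the other two cases we may assume that (c1) fails, so that $c=d_5\le k+2$.

Suppose that (c2) holds. Write $d_4-c+1=l'+s$ with $1\le l'\le l$ and $1\le s\le k$. Take $a=1$, $b=s+1$, $c_1=c$. Then $A_8$ has codimension $s$ and maps onto $\overline W$, so $(\overline A_6,\overline A_7)$ is generic for fixed $A_8$ and $B$. The flags $(\overline A_6,\overline A_7)$, $(D_8,D_9)$, $(\overline K_2,\overline K_3)$ are generic of type
\[
\big((1,k,1),\,(1,s,k+1-s),\,(k+1-s,s,1)\big)=\delta+(s-1)\langle2,2,2\rangle+(k-s)\langle2,3,1\rangle.
\]

Suppose that (c3) holds. Since $3\le d_4-k-1\le2c-5$, we can write $d_4-k-1=a+s$ with $1\le s\le c-3$ and $2\le a\le s+1$. Take $l'=1$, $b=c-1$. Then $A_8$ has codimension $s$. Since $a+k\ge c$, the subspace $A_7$ maps onto $\overline W$, so $\overline A_6$ is generic for fixed $A_7,A_8,B$. The flags $(D_7,D_8,D_9)$, $(\overline A_6)$, $(\overline K_1,\overline K_2,\overline K_3)$ are generic of type
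\begin{multline*}
\big((c-2-s,1,s,1),\,(a,c-a),\,(s+2-a,1,c-4-s+a,1)\big)\\
=\delta+(c-3-s)\langle1,2,3\rangle+(a-2)\langle3,1,3\rangle+(s+1-a)\langle3,2,1\rangle.\qedhere
\end{multline*}
\end{proof}

\section{Strings with GIB}

\begin{prop}\label{good1}
All strings with $n\le4$ are good. So are the strings with $n=5$ and $d_5\ge\min(d_3,d_4)$.
\end{prop}
\begin{proof}
For $n=2$, the Smith normal form shows that $H(\DD)$ has finitely many orbits. For $n=3,4,5$ in turn, we apply Lemma~\ref{glue} and Proposition~\ref{finite}(I). If $n=3$, use $\im f_1$ and $\ker f_2$ at the second vertex. If $n=4$ or $5$, use the chain $(S_1,S_2,S_2,S_3)$ at the third vertex. On its right, use $\ker f_3$ for $n=4$ and the short pair given by the transpose of Lemma~\ref{short} for $n=5$.
\end{proof}

\begin{prop}\label{good2}
Let $n\in\{5,6\}$ and $d_1,d_2\ge\min(d_3,d_4)$. If $n=6$, assume also that $d_6\ge\min(d_4,d_5)$ and that {\rm(c)} fails for $d$. Then $d$ is good.
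\end{prop}
\begin{proof}
By Proposition~\ref{good1}, Lemma~\ref{glue} applies at the fourth vertex. We have to show that, for generic $f$, the $Q_x$ and the short pair $(R_1,R_2)$ give finitely many configurations.

\smallskip\noindent
{\bf 1.} Suppose that $d_1,d_2\ge d_3$. Then $U_z=V_3$ by \eqref{Uz}. Only the sorts $1,2,5,6$ can occur in case $(\alpha)$, and only $1,2,3,5$ in case $(\beta)$. By \eqref{incl}, Proposition~\ref{finite}(I) applies.

From now on $d_3>\min(d_1,d_2)\ge d_4$, so $\dim U_z\ge d_4$. Put $C=\ker e_3$. By \eqref{image}, $Q_x$ is large if and only if
\begin{equation}\label{large}
\dim e_3P_x^++\dim(U_x\cap C)\ge d_4.
\end{equation}
For $x\ge z$ the left hand side is at least $\dim U_x$, so these $Q_x$ are large.

\smallskip\noindent
{\bf 2.} Suppose that $Q_2$ is not large. As $P_2^+\supset U_z$, the failure of \eqref{large} gives
\[
\dim e_3U_z+\dim(U_2\cap C)<\dim U_z,
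\]
that is, $U_z\cap C\ne U_2\cap C$. By \eqref{dich}, $U_z+C=V_3$, and hence $Q_z=Q_8$. In case $(\alpha)$ we are left with $Q_1,Q_2,Q_5,Q_6$, a chain of kind (I). In case $(\beta)$ we are left with $Q_1,\dots,Q_5$, a chain of kind (II). Proposition~\ref{finite} applies.

\smallskip\noindent
{\bf 3.} From now on $Q_2$ is large, and hence so are all $Q_x$ with $x\ge2$. By Lemma~\ref{second}, it suffices to consider the subspaces $A_x,B,B_0,B_1,K_j$ of $W$.

Suppose that $A_4\not\subset A_5$. Then we are in case $(\beta)$ and $A_4\ne A_2$. By \eqref{dich}, applied to $U_5$ and to $U_2$, we have $U_5\cap C=U_2\cap C=U_1\cap C$. So \eqref{large} holds for $x=1$, and $B=B_0=B_1=W$. The $K_j$ form a chain, and the only incomparable pair among the $A_x$ is $A_4,A_5$. Lemma~\ref{crit} and (K) give finiteness.

Now let $A_4\subset A_5$. Every subspace other than the $K_j$ is comparable with $A_5$. Choose a complement to $A_5$ adapted to the flag $(K_j)$. It splits the configuration into a pair of flags in $A_5$ and a configuration in $W'=W/A_5$. The latter is a representation of the poset
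\[
A_6<A_7<A_8,\quad B<B_0<B_1,\quad K_0<K_1<K_2<K_3,\quad K_2<B_0,\quad K_3<B_1.
\]
Apply Lemma~\ref{crit} with $\mathcal C=\{A_6,A_7,A_8\}$. The graph $\Gamma$ joins $B$ with each $K_j$, and $B_0$ with $K_3$. So each critical subset is a $(1,3,3)$ formed by $B$, the chain $\mathcal C$, and three of the $K_j$. After deleting repeated or trivial subspaces, (K) gives finiteness unless
\begin{equation}\label{strict}
A_5\subsetneq A_6\subsetneq A_7\subsetneq A_8\subsetneq W
\end{equation}
and at least three of the $K_j$ are distinct in $W'$. This finishes the proof for $n=5$.

\smallskip\noindent
{\bf 4.} Let $n=6$ and assume \eqref{strict}. We are in case $(\alpha)$, since $A_6=A_4+A_5=A_5$ in case $(\beta)$. From $U_6\ne U_7\ne V_3$ and \eqref{Uz} we get $d_1<d_2<d_3$, $\dim U_6=d_1$ and $\dim U_7=d_2$. Since $A_7\ne A_8$, \eqref{dich} gives $U_7\cap C=U_4\cap C$. Consequently
\[
\dim A_7/A_6=k,\qquad 1\le\dim A_8/A_7\le l,\qquad d_4\ge\dim A_5+k+3.
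\]
As (c1) fails, $d_5\le k+2<d_4$. Hence $d_6\ge d_5$, and \eqref{Kgen} holds with $c=d_5$.

If $A_5\cap K_0\ne0$, then $K_0+A_5\supset K_2$ by \eqref{dich}. In that case $K_0,K_1,K_2$ coincide in $W'$ and Step~3 applies. So let $A_5\cap K_0=0$. Then $B_0=B+K_2$ can be discarded. If $A_5\cap K_1=0$, the same is true of $B_1$, and we set $\mathcal K=(K_1,K_2,K_3)$. Otherwise $K_1$ and $K_2$ coincide in $W'$, and we set $\mathcal K=(K_2,K_3,B_1)$.

From here on all subspaces are taken in $W'$. The configuration consists of a generic flag $A_6\subset A_7$ in $A_8$, a generic subspace $B$, the subspace $K_0$, and a flag $\mathcal K$ of three subspaces containing $K_0$. Put
\[
j=\dim A_5,\quad \nu=\dim W'=d_4-j,\quad c'=\operatorname{codim}K_0=c-j,\quad a=\dim A_6,\quad b=\dim B,
\]
where $j$ is computed in $W$.

Suppose that $d_4=k+3$. Then $j=0$, $A_6$ is a line, $A_7$ is a hyperplane in $A_8$, and $A_8$ is a hyperplane in $W$. As (c2) fails, $d_5\le k+1$. Hence $\dim K_0\ge2$ and $A_8\cap K_0\ne0$. Since $A_7$ is generic, $A_8=A_7+(A_8\cap K_0)$. The configuration is thus determined by the three flags
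\[
(B),\qquad (A_6\subset A_7),\qquad (A_8\cap K_0\subset K_0\subset K_1\subset K_2\subset K_3),
\]
and (MWZ) applies.

\smallskip\noindent
{\bf 5.} It remains to treat $d_4\ge k+4$. As (c3) fails, $d_4\ge k+2c-3$, and so
\begin{equation}\label{nu}
\nu\ge k+2c'-3.
\end{equation}
By (MWZ), there are finitely many possibilities for $(A_6\subset A_7\subset A_8;\,B;\,K_0)$. Fix one of them. Denote images in $\overline W=W'/K_0$ by a bar, and set $D_i=\overline{A_i\cap B}$ for $i=6,7,8$ and $D_9=\overline B$.

Take a basis of $W'$ adapted to the flag $(A_i)$ and to $B$. Under the algebra preserving these subspaces, each basis vector generates one of $A_i$, $A_i\cap B$, $B$, $W'$. By Lemma~\ref{lift}, an automorphism of $\overline W$ preserving all $\overline A_i$ and $D_i$ lifts to an automorphism of $W'$ preserving the $A_i$, $B$ and $K_0$. So it suffices to prove finiteness for the configurations $(\overline W;\overline A_i,D_i,\overline{\mathcal K})$.

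Apply Lemma~\ref{crit} with $\mathcal C=\overline{\mathcal K}$, a chain of three elements. The graph $\Gamma$ joins $\overline A_i$ with $D_h$ for $i<h$. Hence each critical subset contains one of the sets
\begin{equation}\label{three}
\{\overline A_6,D_7,D_8,D_9\},\qquad\{\overline A_6,\overline A_7,D_8,D_9\},\qquad\{\overline A_6,\overline A_7,\overline A_8,D_9\}.
\end{equation}
If $b\ge c'$, then $D_9=\overline W$ can be deleted and (K) applies. So let $b\le c'-1$.

Suppose first that $a+k\ge c'$. Then $\overline A_7=\overline A_8$ by genericity. Deleting $\overline A_7$ leaves only the first set in \eqref{three}. If $A_7\cap B=0$ or $\overline A_6=\overline A_8$, we can also delete $D_7$ or $\overline A_6$ and apply (K). Otherwise $a+k+b>\nu$, and $A_6\cap K_0=0$ by \eqref{dich}. Now \eqref{nu} gives $a\ge c'-1$. Therefore $\overline A_6$ is a hyperplane and $\overline A_7=\overline A_8=\overline W$. What remains is this hyperplane and the two flags $(D_i)$ and $\overline{\mathcal K}$, so (MWZ) applies.

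Finally, suppose that $a+k\le c'-1$. Since $k\ge c-2$, this forces $j=0$, $a=1$ and $c=k+2$. As (c2) fails,
\[
\nu=d_4\ge(c-1+l)+(c-1)\ge\dim A_8+b.
\]
Hence $A_8\cap B=0$. Deleting $D_7=D_8=0$ leaves only the third set in \eqref{three}. By \eqref{dich}, either $\overline A_7=\overline A_8$, or $\overline A_7$ is a hyperplane and $\overline A_8=\overline W$. In both cases one more subspace can be deleted, and (K) applies.
\end{proof}

Combining Propositions~\ref{bad1}, \ref{bad2}, \ref{good1} and \ref{good2}, we obtain the classification.

\begin{thm}\label{main}
A string of positive integers is good if and only if it has no forbidden consecutive substring. Thus an inner finite order automorphism of $\gt{gl}_N$ of rank zero has GIB if and only if no string of cyclically consecutive entries of $\hat r$ is forbidden.
\end{thm}
\begin{proof}
The condition is necessary by Propositions~\ref{bad1}, \ref{bad2} and Lemma~\ref{red}(i).

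Conversely, suppose that $d$ has no forbidden substring. By Lemma~\ref{red}(ii), we may assume that $d_2,\dots,d_{n-1}\ge2$. Then $n\le6$. For $n\le4$, use Proposition~\ref{good1}.

Let $n=5$. If $d_5\ge\min(d_3,d_4)$ or $d_1\ge\min(d_2,d_3)$, then Proposition~\ref{good1} applies to $d$ or to its reverse. Otherwise, since $d$ is not forbidden, $d_1\ge d_4$ or $d_5\ge d_2$. Up to reversal we have $d_4\le d_1<d_2$, and Proposition~\ref{good2} applies.

Let $n=6$. As (b) fails, we may assume that $d_2\ge\min(d_3,d_4)$. As (a) fails, also $d_1\ge\min(d_3,d_4)$. If $d_6\ge\min(d_4,d_5)$, then Proposition~\ref{good2} applies. Otherwise, since (a) fails for the reversed string, $d_3\le d_6<d_4,d_5$. Then $d_3$ is the smallest entry, and Proposition~\ref{good2} applies to the reversed string.
\end{proof}

\begin{cor}
Every inner automorphism of $\gt{gl}_N$ of rank zero and order at most $5$ has GIB.
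\end{cor}
\begin{proof}
The vector $\hat r$ has at most four non-zero entries.
\end{proof}

\begin{ex}
The string $(5,6,7,5,3,3)$ is good. The string $(5,6,8,5,3,3)$ is not, by (c2), although all its proper substrings are good.
\end{ex}

\begin{rmk}\label{prop-false}
According to \cite[Proposition~4.19]{gy}, a good string remains good after appending an entry at least twice as large as the last one. However, $(1,2,4,8,16)$ is good, whereas $(1,2,4,8,16,32)$ satisfies (a). The proof given there uses that every automorphism of the shorter representation extends to the longer one. This can fail when the appended map has a kernel. The classification in positive rank does not depend on that proposition.
\end{rmk}

\end{document}
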